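\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{\textbf{Star points on singular hypersurfaces and the Gauss map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize \emph{\textbf{Abstract.---} We give a short proof of the theorem of Cools and Coppens that the star points on a complex hypersurface of degree $d\geq 3$ in $\mathbb{P}^N$ fill out open subsets of finitely many linear spaces, along each of which the tangent hyperplane is constant. The proof rests on the vanishing of the differential of the Gauss map at a star point.\\ \\
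\indent \textbf{MSC.---} 14J70, 14N05, 14N20}}

\section{Introduction}

Let $X\subset\mathbb{P}^N$ be a complex hypersurface of degree $d\geq 3$, possibly singular. Its star points are the smooth points $P$ at which the tangent hyperplane $T_P(X)$ cuts out a cone with vertex $P$. The classical instances are the total inflection points of a plane curve and the Eckardt points of a cubic surface (see \cite{Eck}). On a smooth hypersurface their number is finite by \cite[Theorem 4.2]{CoCo1}, but on a singular cubic surface it can be infinite (see \cite{Cia}). In \cite[Theorem 2.5]{CoCo2}, Cools and Coppens show that every component $\Lambda$ of the closure of the star locus is a linear space and is the vertex of a hyperplane section of $X$. (All our references to \cite{CoCo2} are to the arXiv version.) Nearly all of their proof serves to exclude that $T_P(X)$ varies with $P\in\Lambda$. This is done by a case analysis of the fixed and moving components of $T_P(X)\cap X$, which uses the proof of \cite[Theorem 4.2]{CoCo1}, the linearity of the general fibers of the Gauss map and Bertini's Theorem for singular varieties.

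In Section \ref{sec main thm}, we prove the full theorem without the case analysis and without any of these three ingredients. A short computation shows that the Gauss map has zero differential at every star point, so it takes only finitely many values on the star locus. The theorem follows, because the vertices of a fixed hyperplane section form a linear space. Thus the finiteness of the set of tangent hyperplanes, which is a consequence of the theorem in \cite{CoCo2}, is here obtained first.

The ingredients have earlier sources. The differential of the Gauss map is classically identified with the second fundamental form (see \cite{GH}). The closest earlier argument known to us is in \cite[\S2]{CS}, where Coskun and Starr use the second fundamental form and the Gauss map to show that a smooth cubic hypersurface has finitely many Eckardt points. Our last step, in which the hyperplane is fixed, is the easy first case of the proof in \cite{CoCo2}. What we add is the observation that the differential argument only needs $X$ to be smooth at the star points themselves, and that it disposes of all the other cases of that proof at once. No result from these papers is used below.

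\section{Main theorem} \label{sec main thm}

Throughout, $X\subset\mathbb{P}^N$ is defined over $\mathbb{C}$ by an irreducible form $f$ of degree $d\geq 3$.

\begin{definition}
A {\it star point} of $X$ is a point $P\in X\setminus\Sing(X)$ that is a vertex of $T_P(X)\cap X$, i.e. such that this section is a cone with vertex $P$.
\end{definition}

\begin{remark} \label{rem cones}
We recall what this means for the equation. Let $\Pi=\mathbb{P}(W)$ be a hyperplane and put $g=f|_W$, which is nonzero since $f$ is irreducible. A point $[v]\in\Pi$ is a vertex of $\Pi\cap X$ exactly when
\begin{equation} \tag{$\star$} \label{eq vertex}
g(x+tv)=g(x)\quad\text{for all } x\in W \text{ and } t\in\mathbb{C}.
\end{equation}
It does not matter whether one considers the scheme or the underlying set: if the zero set of $g$ is stable under translation by $\mathbb{C}v$, then the polynomial $t\mapsto g(x+tv)$ vanishes everywhere or nowhere, so it is constant. The vectors $v$ satisfying \eqref{eq vertex} form a linear subspace $K\subset W$. We write $V(\Pi)=\mathbb{P}(K)$ for the (possibly empty) linear space of all vertices of $\Pi\cap X$.
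\end{remark}

\begin{example}[{cf. \cite[Example 2.2]{CoCo2}}] \label{ex vertex}
Let $P=[v]\in V(\Pi)$. Since $g(v+x)=g(x)$ is homogeneous of degree $d$ in $x$, the point $P$ lies on $\Pi\cap X$ with multiplicity $d>1$. So if $X$ is smooth at $P$, then $T_P(X)=\Pi$ and $P$ is a star point.
\end{example}

\begin{theorem}[Cools--Coppens] \label{thm main}
Let $X\subset\mathbb{P}^N$ be a reduced irreducible hypersurface of degree $d\geq 3$ and let $S$ be its set of star points. Every irreducible component $\Lambda$ of the closure $\overline{S}$ is a linear space with $0\leq\dim(\Lambda)\leq N-2$, and some hyperplane $\Pi\supset\Lambda$ meets $X$ in a cone with vertex $\Lambda$. One has $T_P(X)=\Pi$ for all $P\in\Lambda\setminus\Sing(X)$. If $\dim(\Lambda)=N-2$, then $\Pi\cap X=d\Lambda$ as divisors on $\Pi$.
\end{theorem}

\begin{corollary} \label{cor finite}
As $P$ runs through $S$, only finitely many hyperplanes $T_P(X)$ appear.
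\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm main} and Corollary \ref{cor finite}]
We begin with the corollary. Denoting the derivative of a form with respect to $X_i$ by a subscript $i$, consider the Gauss map
$$\gamma:X\setminus\Sing(X)\rightarrow(\mathbb{P}^N)^{\ast},\qquad P\mapsto T_P(X)=(f_0(P):\ldots:f_N(P)).$$

Let $P\in S$. In coordinates for which $P=(1:0:\ldots:0)$ and $T_P(X)$ is given by $X_N=0$, condition \eqref{eq vertex} says that
$$f=X_N\,h(X_0,\ldots,X_N)+g(X_1,\ldots,X_{N-1}),$$
and $h(P)=f_N(P)\neq 0$. Regard all forms as functions on the chart $X_0=1$ and let $\mathfrak{m}$ be the maximal ideal of the local ring $\mathcal{O}_{X,P}$. In this ring we have $X_N=-g/h\in\mathfrak{m}^d$, hence
$$f_i=X_Nh_i+g_i\in\mathfrak{m}^{d-1}\subset\mathfrak{m}^2\qquad\text{for } 0\leq i<N.$$
So the affine coordinates $f_i/f_N$ of $\gamma$ lie in $\mathfrak{m}^2$, i.e. the differential of $\gamma$ is zero at $P$.

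Thus $S$ is contained in the Zariski closed subset $Z$ of $X\setminus\Sing(X)$ where the differential of $\gamma$ is zero. Let $Y$ be one of the finitely many irreducible components of $Z$, with its reduced structure. The smooth locus of $Y$ is a connected complex manifold on which $\gamma$ has zero differential, so $\gamma$ is constant on it and, by density, on $Y$. Therefore $\gamma(S)$ is a finite set $\{\Pi_1,\ldots,\Pi_r\}$, which is the corollary.

By definition, every star point lies in some $V(\Pi_j)$, and every $V(\Pi_j)$ contains a star point. By Example \ref{ex vertex}, the nonempty open subset $V(\Pi_j)\setminus\Sing(X)$ of the linear space $V(\Pi_j)$ consists of star points with tangent hyperplane $\Pi_j$. It follows that
$$\overline{S}=V(\Pi_1)\cup\ldots\cup V(\Pi_r),$$
so $\Lambda=V(\Pi)$ for some $\Pi=\Pi_j$. Only the assertions involving $\dim(\Lambda)$ remain. In the notation of Remark \ref{rem cones}, the equation $g$ of $\Pi\cap X$ comes from a nonzero form of degree $d$ on $W/K$. Hence $\dim(W/K)\geq 1$, i.e. $\dim(\Lambda)\leq N-2$. If equality holds, $g$ is a form in a single variable, so it is the $d$-th power of a linear equation of $\Lambda$ in $\Pi$.
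\end{proof}

\begin{remark}
The finiteness theorem for smooth hypersurfaces \cite[Theorem 4.2]{CoCo1}, whose proof is an input in \cite{CoCo2}, now becomes a consequence. Put $\lambda=\dim(\Lambda)$. As in \cite[Example 2.7]{CoCo2}, suitable coordinates give
$$\Lambda=\{X_{\lambda+1}=\ldots=X_N=0\},\qquad f=X_Nh+g(X_{\lambda+1},\ldots,X_{N-1}).$$
Every zero of $h$ on $\Lambda$ is a singular point of $X$, and such a zero exists as soon as $\lambda\geq 1$. So for smooth $X$, each component of $\overline{S}$ is a point.
\end{remark}

\begin{remark}
The bound $d\geq 3$ is needed for the inclusion $\mathfrak{m}^{d-1}\subset\mathfrak{m}^2$, and characteristic zero is needed to conclude that a map with zero differential is constant. Neither hypothesis can be dropped from the theorem. Every point of a smooth quadric is a star point. In characteristic $p\geq 3$, so is every point $(a,a^p)$ of the plane curve $y=x^p$, since the tangent line $y=a^p$ meets the curve in $(x-a)^p=0$.
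\end{remark}

\end{document}
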